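# An exact Pósa–Seymour theorem for digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k$ and all large $n$, we determine the exact minimum total degree that forces the $k$th power of a Hamilton cycle in an $n$-vertex digraph. This proves a conjecture of DeBiasio, Han, Lo, Molla, Piga and Treglown, which was open even asymptotically for every $k\ge3$. For $k\geq 2$ we show that the same degree forces *every orientation* of the $k$th power of an $n$-cycle. We also show that minimum semidegree $\big(1-1/(k+1+\frac14\ln k)+o(1)\big)n$ forces the $k$th power of a Hamilton cycle.

## 1. Introduction

Digraphs have no loops and at most one arc in each direction between two vertices. We write $\delta(G)$ for the minimum total degree and $\delta^0(G)$ for the minimum of all in- and outdegrees. The graph $C_n^k$ has vertex set $\mathbb Z_n$ and joins vertices at cyclic distance at most $k$. In an $n$-vertex digraph, the *$k$th power of a Hamilton cycle* is a copy of $C_n^k$ with all edges oriented forwards.

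Komlós, Sárközy and Szemerédi [6] proved the Pósa–Seymour conjecture for large graphs: minimum degree $kn/(k+1)$ forces $C_n^k$. This strengthens the Hajnal–Szemerédi theorem. Czygrinow, DeBiasio, Molla and Treglown [3] proved a Hajnal–Szemerédi theorem for digraphs, valid for every orientation of the cliques. We prove the corresponding Pósa–Seymour theorem.

Write $n=(k+3)a+j$ with $0\le j\le k+2$, and put

$$D_k(n)=\begin{cases}2a+1& j<k,\\ 2a+2& j\in\{k,k+1\},\\ 2a+3& j=k+2.\end{cases}$$

DeBiasio, Han, Lo, Molla, Piga and Treglown [4] conjectured that, for large $n$, the condition $\delta(G)\ge 2n-D_k(n)$ forces the $k$th power of a Hamilton cycle. They showed that this bound cannot be lowered by one [4, Proposition 3.1].

The case $k=1$ follows from Ghouila-Houri's theorem [5]. The case $k=2$ was proved asymptotically in [4] and exactly by Wang, Wei and Yan [10]. For $k\ge3$, the best previous bound we know is $(2-\frac1{k+1})n$, obtained by applying [6] to the graph of double edges. The conjectured bound is $(2-\frac2{k+3})n+O(1)$.

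**Theorem 1.** *Let $k\ge2$ and let $n$ be sufficiently large. Every $n$-vertex digraph $G$ with $\delta(G)\ge2n-D_k(n)$ contains every orientation of $C_n^k$.*

This proves the conjecture in full. The statement about all orientations is new also for $k=2$. It implies that $G$ contains every $n$-vertex oriented graph of bandwidth at most $k$.

Treglown [9] asked whether $\delta^0(G)\ge(1-\frac1{k+1})n$ forces the $k$th power of a Hamilton cycle; see also [4, 10]. The earlier results above give the sufficient bounds $4n/5$ for $k=2$ and $(1-\frac1{2k+2})n$ in general. Define

$$m_1=2,\qquad m_{j+1}=m_j+1+\frac1{4m_j},$$

so that $k+1<m_k\le k+1+\frac14\ln k$ for $k\ge2$.

**Theorem 2.** *Let $k\ge2$ and $\eta>0$, and let $n$ be sufficiently large. Every $n$-vertex digraph $G$ with $\delta^0(G)\ge(1-1/m_k+\eta)n$ contains the $k$th power of a Hamilton cycle.*

Theorem 2 does not settle Treglown's question. For $k=2$ it gives the constant $17/25=0.68$, against the proposed $2/3$.

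**Method.** The obstacle identified in [4] is a connecting lemma. We work with the cliques whose single edges form a matching, which are central to [3]. In Section 3, an argument in the spirit of Newman's confluence lemma shows that these cliques form at most two connected classes. If there are two, the exact degree condition supplies a bridge between them (Section 4). We finish with the absorbing method of Rödl, Ruciński and Szemerédi [8]. Theorem 2 uses a sequence of couplings, suggested by the pathwidth theorem of Cambie and Cames van Batenburg [2] for correspondence colouring.

Throughout, $k\ge2$ is fixed and $r=k+2$. Constants in a hierarchy $\ll$ are chosen from right to left. Checking the three cases in the definition shows that $D=D_k(n)$ satisfies

$$D=\frac{2n}{k+3}+O(1)\qquad\text{and}\qquad n>(k-1)\lfloor D/2\rfloor+2D-4.\tag{1}$$

## 2. Nice sets and chains

Until Section 7 we mostly ignore directions and work with loopless multigraphs of multiplicity at most two. Let $q(x,y)$ be $2$ minus the number of edges between $x$ and $y$. In particular, $q(x,x)=2$. A pair is *heavy* if $q=0$, *light* if $q=1$, and *adjacent* if $q\le1$. A *heavy clique* is a set all of whose pairs are heavy.

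For a multiset $X$, put $q(v,X)=\sum_{x\in X}q(v,x)$, and let $e(X)$ be the sum of $q$ over unordered pairs of members of $X$. The hypothesis of Theorem 1 says that $q(v,V(G))\le D_k(n)$ for every $v$.

A member $x$ of $X$ is *bad* if $q(x,X-x)\ge2$. We call $X$ *nice* if it has no bad member. Thus a nice multiset is a set of pairwise adjacent vertices whose light pairs form a matching.

**Lemma 3.** *Let $S$ be a set of vertices with $q(x,S)\le\Delta$ for all $x\in S$.*

*(a) If $j\ge1$ and $2|S|>(j-1)\Delta$, then every $j$-multiset in $S$ minimising $e$ is nice.*

*(b) Let $j\ge2$, let $v$ be a vertex, and let $H$ be its set of heavy neighbours in $S$. If $2|H|>(j-3)\Delta$ and $2|S|>(j-2)\Delta+q(v,S)$, then $X+v$ is nice for some $(j-1)$-set $X\subseteq S$.*

*Proof.* (a) If $x$ is bad in $X$, averaging gives $z\in S$ with $q(z,X-x)\le1$. Then $e(X-x+z)<e(X)$.

(b) Choose a $(j-2)$-multiset $Y$ in $H$ minimising $e$. It is empty or, by (a), nice. Averaging gives $z\in S$ with $q(z,Y+v)\le1$. If $Y+z+v$ is not nice, then $z$ is light to some $y\in Y$ that has a light neighbour in $Y$. But then $z\in H$ and $e(Y-y+z)<e(Y)$, a contradiction. ∎

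Consider a sequence of vertices, with repetitions allowed, whose positions are partitioned into *cells*. A cell is either a single position or two positions at distance at most $2$. Distinct cells are *close* if they contain positions at distance at most $k$. The sequence is a *chain* if:

- the two entries of each two-element cell are adjacent;
- every entry of a cell is heavy to every entry of every close cell.

Cyclic chains are defined using cyclic distance. In a *weak chain*, one pair of close singleton cells is allowed to have entries that are merely adjacent. Every chain is also a weak chain.

**Lemma 4.** *If the vertices of an $n$-vertex digraph can be ordered as a cyclic weak chain, then it contains every orientation of $C_n^k$.*

*Proof.* Identify the vertices of the given orientation with the positions. If there is an exceptional pair, we may compose with the reflection exchanging its two positions, and so assume that the required arc between them is present. Within each two-element cell, order the two entries so that the required arc is present. Every other edge of $C_n^k$ is mapped to a heavy pair. ∎

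A *round* of a nice set is an ordering of it in which each light pair is consecutive. The light pairs are its two-element cells, and all other cells are singletons.

For rounds $A,A'$ of length at least $r$, write $A\Rightarrow A'$ if some chain begins with $A$ and ends with $A'$, respecting their cells. This relation is transitive, since two chains can be glued along a common round.

For a multigraph $R$, let $\Gamma(R)$ be the graph on its nice $r$-sets in which two sets are joined when they share $r-1$ vertices.

**Lemma 5.** *Suppose that every $r$-multiset $X$ in $R$ has a vertex $z$ with $q(z,X)\le1$. If $X$ and $X'$ lie in the same component of $\Gamma(R)$, then $A\Rightarrow A'$ for all rounds $A$ of $X$ and $A'$ of $X'$.*

*Proof.* We use three moves. In each sequence below, any two cells that are not completely heavy to each other are at distance at least $r-1=k+1$.

1. If $A$ is a round of a nice $r$-set, then $AA$ is a chain. So we can rotate $A$ by whole cells.

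2. In a round of a nice $r$-set, a singleton $c$ can move in front of the preceding cell. If that cell is a singleton $a$, use the chain $(PacQ)(PcaQ)$. If it is a light pair $ab$, use
$$(PabcQ)(PacbQ)(PcabQ),$$
where $a,b$ form a cell in each bracket. Together with rotations, this lets us move a singleton to any place between cells.

3. If $B$ is a round of a nice $(r+1)$-set and $A$ is obtained by deleting one vertex, then $AB$ and $BA$ are chains.

First let $X=X'$, and use induction on $e(X)$. Choose $z$ with $q(z,X)\le1$.

Suppose $X+z$ is nice. Any cell in a round of $X+z$ can be moved anywhere: delete one vertex so that the cell becomes or remains a singleton, move it, and restore the deleted vertex. Thus all rounds of $X+z$ reach one another. Every round of $X$ extends to a round of $X+z$, so move 3 finishes this case.

Otherwise $z$ is light to $b$, for some light pair $ab$ in $X$. Then $X-b+z$ is nice and has smaller $e$. Replacing $b$ by $z$ in a round $A$ of $X$ gives a round $A^*$ of $X-b+z$, and both $AA^*$ and $A^*A$ are chains. Apply induction.

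It remains to treat neighbouring sets $X=C+x$ and $X'=C+x'$, for rounds of our choice. Let $c$ and $c'$ be the light neighbours of $x$ and $x'$ in $C$, if they exist. Neither has a light neighbour in $C$. If both exist and are distinct, use $(P\,c\,x\,c')(P\,c\,c'\,x')$, where $P$ is a round of $C-c-c'$. Otherwise use $(Px)(Px')$, where $P$ is a round of $C$ that ends with $c$ or $c'$ if one exists. ∎

## 3. There are at most two components

In this section $0<\eta\le1/(4r^2)$, and $R$ is a multigraph on a set $V$ of $t$ vertices with

$$q(v,V)\le\Delta\ \text{ for all }v,\qquad 2t\ge(r+1-\eta)\Delta.\tag{2}$$

By averaging, every multiset $X$ with at most $r$ members has a vertex $z$ with $q(z,X)\le1$. In particular, Lemma 5 applies.

A *split* is a pair $(U,W)$ of disjoint sets, each of size at least $(1-\eta)\Delta$, with no heavy pair between them. In a split,

$$q(u,V\setminus W)\le\eta\Delta\quad(u\in U),\qquad q(w,V\setminus U)\le\eta\Delta\quad(w\in W).\tag{3}$$

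A greedy choice therefore finds a heavy $r$-clique in any subset of $U$ of size greater than $r\eta\Delta$. Given two heavy $r$-cliques in $U$, it also finds a third that is heavy to both. Hence all heavy $r$-cliques in $U$ lie in one component $\Gamma_U$ of $\Gamma=\Gamma(R)$. Define $\Gamma_W$ in the same way.

**Lemma 6.** *Either $\Gamma$ is connected, or there is a split $(U,W)$ such that $\Gamma$ has exactly the two components $\Gamma_U$ and $\Gamma_W$.*

*Proof.* The main step is the following claim.

**Claim.** *If $\kappa$ is a nonconstant colouring of the nice $r$-sets that is constant on components of $\Gamma$, then some split has $\kappa(\Gamma_U)\ne\kappa(\Gamma_W)$.*

Extend $\kappa$ to all $r$-multisets by recursion on $e$. If $X$ is not nice, fix a bad member $x$ and a vertex $z_0$ with $q(z_0,X-x)\le1$, and set $\kappa(X)=\kappa(X-x+z_0)$.

Call two $r$-multisets *neighbours* if they differ in at most one member. Some neighbours $X,X'$ have different colours. Choose them with $h=\max\{e(X),e(X')\}$ as small as possible. Call an $r$-multiset *low* if it has $e<h$. Thus low neighbours have the same colour.

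*Step 1. If $e(Y)\le h$, the member $y$ is bad in $Y$, and $q(z,Y-y)\le1$, then $Y-y+z$ is low and has the colour of $Y$.*

Let $Y-x+z_0$ be the multiset used to define $\kappa(Y)$, and choose $z_1$ with $q(z_1,Y)\le1$. The multisets
$$Y-x+z_0,\qquad Y-x+z_1,\qquad Y-y+z_1,\qquad Y-y+z$$
are all low, and consecutive ones are neighbours. This proves Step 1.

Write $X=C+x$ and $X'=C+x'$, and let $L=\{v:q(v,C)\le1\}$. If $x\notin L$, then $x$ is bad in $X$, and Step 1 lets us replace it by a vertex of $L$ without changing the colour or increasing $e$. The same holds for $x'$.

Thus there is a *critical pair*, meaning a pair $x,x'\in L$ such that $X=C+x$ and $X'=C+x'$ have different colours and both have $e\le h$. Steps 2–4 apply to every critical pair. Since $X$ and $X'$ are not both nice, we may assume that $X$ has a bad member $y$. As $x\in L$, we have $y\in C$. Choose $z$ with
$$q(z,\,C-y+x+x')\le1.$$
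By Step 1, $X-y+z$ is low and has the colour of $X$.

*Step 2. No member of $C$ is bad in both $X$ and $X'$.*

If $y$ were such a member, then $X'-y+z$ would be low and have the colour of $X'$. This is impossible, since it is a neighbour of $X-y+z$.

It follows that $C$ is nice and that $q(y,C-y)=q(y,x)=1$.

*Step 3. We have $q(x,C)=q(x',C)=1$.*

We already know this for $x$. If $q(x',C)=0$, then
$$e(X'-y+z)\le e(X')<e(X)\le h.$$
So $X'$, $X'-y+z$, $X-y+z$ is a sequence of low neighbours, contradicting $\kappa(X)\ne\kappa(X')$.

*Step 4. The pair $xx'$ is not heavy.*

Suppose that it is, and put $Y=C+x+x'$. By Step 1, $Y-y=X-y+x'$ is low and has the colour of $X$.

If $X'$ has a bad member $y'$, then likewise $Y-y'$ is low and has the colour of $X'$. But $Y-y$ and $Y-y'$ are neighbours, a contradiction.

If $X'$ is nice, then so is $Y-y=X'-y+x$, because $q(x,X'-y)=0$. These nice neighbours have the same colour, again a contradiction.

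*Step 5. Constructing the split.*

By Step 3, $e(C)+1\le h$, so $e(C+v)\le h$ for every $v\in L$. Colour $v\in L$ by $\kappa(C+v)$. This colouring is nonconstant, and every pair of differently coloured vertices is critical. Step 3 now gives $q(v,C)=1$ for all $v\in L$. Therefore
$$2t-|L|\le\sum_{v\in V}q(v,C)\le(r-1)\Delta,$$
and $|L|\ge(2-\eta)\Delta$.

Let $U$ be one colour class of $L$, and let $W=L\setminus U$. By Step 4 there is no heavy pair between them. Hence each has size at most $\Delta$, and so each has size at least $(1-\eta)\Delta$. They form a split.

At least $|U|/r$ vertices of $U$ have the same light neighbour $c\in C$. Choose a heavy clique $u_1,\dots,u_r$ among them. The nice set $C-c+u_1+u_2$ has the colour of $C+u_1$. Indeed, either $C+u_1$ is a nice neighbour of it, or $c$ is bad in $C+u_1$ and Step 1 applies.

Now replace the members of $C-c$ one at a time by $u_3,\dots,u_r$. All the resulting sets are nice, so $\kappa(\Gamma_U)$ is the colour of $U$. Similarly, $\kappa(\Gamma_W)$ is the colour of some vertex of $W$. This proves the Claim.

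If $\Gamma$ is disconnected, colour its components differently to obtain a split with $\Gamma_U\ne\Gamma_W$. Suppose there is a third component. Applying the Claim to the indicator of $\Gamma_U\cup\Gamma_W$ gives a split $(U',W')$ with, say, $\Gamma_{U'}\notin\{\Gamma_U,\Gamma_W\}$.

By symmetry, assume $|U'\setminus W|\ge|U'|/2$. Fix a heavy $r$-clique $K$ in $U$. By (3), all but $r\eta\Delta$ vertices of $U'\setminus W$ are heavy to all of $K$. These vertices contain a heavy $r$-clique $K'$. Since $K\cup K'$ is a heavy clique, $\Gamma_{U'}=\Gamma_U$, a contradiction. ∎

## 4. Bridges

This is the only section that uses the exact degree bound. Let $1/n\ll\eta\ll\gamma\ll1/k$. Let $G$ be a multigraph on a set $V$ of $n$ vertices with $q(v,V)\le D=D_k(n)$ for all $v$.

Suppose $U,W\subseteq V$ are disjoint and have size at least $D-\eta n$. Suppose also that each vertex of either set has at most $\eta n$ heavy neighbours in the other. Then $|U|,|W|\le D+\eta n$, and

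$$q(u,V\setminus W)\le2\eta n\quad(u\in U),\qquad q(w,V\setminus U)\le2\eta n\quad(w\in W).\tag{4}$$

Let $U^*\supseteq U$ be the set of vertices with fewer than $\gamma n$ heavy neighbours in $W$. Define $W^*\supseteq W$ symmetrically. Then

$$q(u,V\setminus W)\le2\gamma n\quad(u\in U^*),\qquad q(w,V\setminus U)\le2\gamma n\quad(w\in W^*).\tag{5}$$

In particular, $U^*$ and $W^*$ are disjoint.

A *bridge* is a chain of at most $3k$ distinct vertices whose first $k$ entries lie in $U^*$ and whose last $k$ entries lie in $W^*$, with all these $2k$ entries in singleton cells. A *weak bridge* is a weak chain of the same form.

**Lemma 7.** *$G$ contains a bridge and a weak bridge that are vertex-disjoint.*

*Proof.* Put $\alpha=\sqrt\eta$ and
$$Z=\{z\notin U\cup W:\ q(z,U\cup W)\le\alpha n\}.$$
By (4), at most $2\alpha n$ vertices outside $U\cup W$ fail to lie in $Z$. Hence, by (1),

$$2|Z|\ge(k-1)D-6\alpha n.\tag{6}$$

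We use two constructions.

**(A)** Suppose a nice $k$-set has at least $\gamma n/2$ common heavy neighbours in each of $U$ and $W$. By (4), each of these two neighbourhoods contains a heavy $k$-clique. Placing a round of the nice set between the two cliques gives a bridge.

**(B)** Suppose $u\in U^*$ and $w\in W^*$ are adjacent. By (5), (6) and Lemma 3(a), their common heavy neighbourhood in $Z$ contains a nice $(k-1)$-set. Let $K$ be a round of it. Greedily choose a heavy clique $u_1,\dots,u_{k-1}$ in $U$ that is heavy to $K+u$, and a heavy clique $w_1,\dots,w_{k-1}$ in $W$ that is heavy to $K+w$. Then
$$u_1\cdots u_{k-1}\;u\;K\;w\;w_1\cdots w_{k-1}$$
is a weak bridge, and it is a bridge if $uw$ is heavy. These choices can avoid any prescribed set of $3k$ other vertices.

It now suffices to find one bridge. Indeed, every vertex has at most $D/2$ non-neighbours, so some adjacent pair in $U\times W$ avoids that bridge. Construction (B) then gives a disjoint weak bridge.

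Let $M=V\setminus(U^*\cup W^*)$.

*Case 1: $|M|\le(k-1)\lfloor D/2\rfloor$.* By (1), $|U^*|+|W^*|>2D-4$. By symmetry assume $|W^*|\ge D-1$. Any $u\in U$ has $q(u,W^*)\le D-2$, so it has a heavy neighbour in $W^*$. Apply (B).

*Case 2: some $v\in M$ has $q(v,U\cup W)>7\alpha n$.* Then $q(v,Z)<D-7\alpha n$. By (6), Lemma 3(b) applies with $S=Z$, $\Delta=D$ and $j=k$. It gives a nice $k$-set consisting of $v$ and vertices of $Z$. This set has at least $(\gamma-k\alpha)n$ common heavy neighbours in each of $U$ and $W$. Apply (A).

*Case 3: neither case holds.* We use Lovász's partition argument [7]. Partition $M$ into $\lfloor D/2\rfloor$ possibly empty parts so as to minimise the sum of their values of $e$. Every $v\in M$ has
$$q(v,M-v)\le D-2<2\lfloor D/2\rfloor.$$
If $v$ were bad in its part, moving it to a suitable other part would decrease the sum. So all parts are nice.

As Case 1 fails, some part contains a nice $k$-set. As Case 2 fails, this set is heavy to all but $7k\alpha n$ vertices of $U\cup W$. Apply (A). ∎

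## 5. An embedding lemma

Both theorems use the following version of random greedy embedding. We use the standard notion of an $\varepsilon$-regular bipartite graph. Let $1/N\ll\varepsilon\ll d,1/b$, where $d\le1$, and put
$$\rho=(d/2)^{2b},\qquad p=(\rho d/4)^{5b}.$$
Suppose we are given:

- disjoint $N$-sets $V_1,\dots,V_t$, and at most $\varepsilon N$ forbidden vertices;
- a map $\phi:[L]\to[t]$ taking each value at most $(1-\varepsilon^{1/3})N$ times;
- a graph $T$ on $[L]$ whose edges join positions at cyclic distance at most $b$;
- for each edge $ij$ of $T$, an $\varepsilon$-regular bipartite graph $E_{ij}$ of density at least $d$ between the distinct sets $V_{\phi(i)}$ and $V_{\phi(j)}$;
- for at most $4b$ positions $j$, a *target* subset of $V_{\phi(j)}$ of size at least $N/2$.

An *embedding* is an injection $f$ with $f(j)\in V_{\phi(j)}$ that avoids the forbidden vertices, respects the targets, and has $f(i)f(j)\in E_{ij}$ for every edge $ij$ of $T$.

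Call a position *special* if it has a target or is among the last $b$ positions. A *window* is an interval $I$ of at most $5b$ nonspecial positions such that $\phi$ takes each value at most $dN/4$ times on $[1,\max I]$.

A *request* on $I$ consists of sets $S_j\subseteq V_{\phi(j)}$ of size at least $dN$, for $j\in I$, with $S_j=V_{\phi(j)}$ for the first $b$ positions of $I$. It is *met* if $f(j)\in S_j$ for all $j\in I$.

**Lemma 8.** *Suppose we are given $n$ families, each consisting of $g$ requests on pairwise disjoint windows, and $n\exp(-pg/8)<1$. Then some embedding meets at least $pg/2$ requests from every family.*

*Proof.* Give the special positions disjoint private candidate sets $C_j\subseteq V_{\phi(j)}$ of size $\lceil\sqrt\varepsilon N\rceil$, respecting the targets and avoiding the forbidden vertices.

Embed the positions in increasing order. For a nonspecial $j$, initialise $C_j$ just before step $\max\{1,j-b\}$ as the set of unused, unforbidden, nonprivate vertices of $V_{\phi(j)}$. It has at least $\sqrt\varepsilon N$ vertices, and no $T$-neighbour of $j$ has yet been embedded.

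At step $i$, choose $f(i)$ uniformly among the vertices of $C_i$ that have at least $(d-\varepsilon)|C_j|$ neighbours in $C_j$, in the graph $E_{ij}$, for every later $T$-neighbour $j$. Restrict each such $C_j$ to these neighbours, and delete $f(i)$ from all candidate sets.

Each candidate set is restricted at most $2b$ times and loses at most $b$ further vertices. So it keeps at least a $\rho$-fraction of its initial size. By regularity, at most $2b\varepsilon N$ vertices of $C_i$ are rejected. The process therefore always produces an embedding.

Fix a request on $I$, and condition on all steps before $I$. For $j\in I$, the set $C_j\cap S_j$ has at least $dN/2$ vertices when it is initialised. Call step $i\in I$ *good* if $f(i)\in S_i$ and $f(i)$ has at least $(d-\varepsilon)|C_j\cap S_j|$ neighbours in $C_j\cap S_j$ for every later $T$-neighbour $j\in I$.

As long as the steps in $I$ are good, $|C_j\cap S_j|\ge\rho dN/2$ for all unembedded $j\in I$. For the first $b$ positions this holds because $C_j\cap S_j=C_j$. The other candidate sets are initialised only once $I$ has been reached.

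By regularity, at least $\rho dN/2-4b\varepsilon N\ge\rho dN/4$ permitted choices make the next step good. Thus the request is met with conditional probability at least $p$. The number of requests met in each family stochastically dominates $\mathrm{Bin}(g,p)$. Chernoff's inequality and a union bound finish the proof. ∎

## 6. Proof of Theorem 1

We quote two results from [3], using the arXiv numbering.

**Regularity** [3, Lemma 5.3]. *For all $\varepsilon>0$ and $t_0$ there is $t_1$ such that the following holds for $d\in[0,1]$. Every sufficiently large $n$-vertex multigraph $G$ has a partition $V_0,\dots,V_t$ and a spanning submultigraph $G'$ such that:*

- *$t_0\le t\le t_1$, $|V_0|\le\varepsilon n$, and $V_1,\dots,V_t$ have a common size $N$ and are independent in $G'$;*
- *every degree drops by at most $(4d+2\varepsilon)n$ from $G$ to $G'$;*
- *for $1\le i<j\le t$, the light pairs and the heavy pairs of $G'$ between $V_i$ and $V_j$ each form an $\varepsilon$-regular graph of density $0$ or at least $d$.*

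**Tiling** [3, Theorem 6.1]. *Let $1/n\ll\varepsilon\ll1/r$. Every $n$-vertex multigraph with minimum degree at least $2(1-1/r+\varepsilon)n$ has disjoint nice $r$-sets covering all but at most $\varepsilon n$ vertices.*

Choose $1/n\ll1/t_0\ll\varepsilon\ll d\ll\eta\ll\gamma\ll1/k$, and apply regularity to the underlying multigraph of $G$. Define a multigraph $R$ on $[t]$ by giving $ij$ the largest multiplicity that occurs in $G'$ between $V_i$ and $V_j$. By (1), $R$ satisfies (2) with
$$\Delta=(D+6dn)/N,\qquad D=D_k(n).$$

### Absorbing pieces

Any $v\in V(G)$ can be adjoined to $R$ as an extra vertex. Make it heavy to $i$ if it has at least $dN$ heavy neighbours in $V_i$. Otherwise, make it light to $i$ if it has at least $dN$ neighbours in $V_i$. Then $q(v,[t])\le D/N+2dt\le\Delta$.

We claim that at least $ct^r$ sets $X\subseteq[t]$ of size $r$ have $X+v$ nice, where $c=c(k)>0$. Fix a large $\ell=\ell(k)$, put $\Delta'=2\ell/(r+\frac12)$, and choose a uniformly random $\ell$-set $S\subseteq[t]$. By Hoeffding's inequality, with probability at least $1/2$ we have $q(x,S)\le\Delta'$ for all $x\in S+v$.

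In that event $v$ has at least $\ell-\Delta'$ heavy neighbours in $S$. Since $2(\ell-\Delta')>(r-2)\Delta'$ and $2\ell>r\Delta'$, Lemma 3(b) with $j=r+1$ gives a suitable $X\subseteq S$. Double counting gives at least $\binom tr\big/\big(2\binom\ell r\big)$ suitable sets, proving the claim.

Put $m=\lfloor dN/(25t^{r-1})\rfloor$. For every nice $r$-set of $R$, form an *absorbing piece*: the chain consisting of $5m$ copies of one of its rounds. Divide it into $m$ intervals of five rounds each. These will be our windows.

Together the absorbing pieces use each $i\in[t]$ at most $dN/5$ times. For every $v\in V(G)$, at least $cdn/50$ windows belong to sets $X$ with $X+v$ nice.

### Covering pieces

Let $a_i$ be the number of occurrences of $i$ in the absorbing pieces, and put

$$N_i=N-a_i-\lceil2\varepsilon^{1/3}N\rceil\ge(1-d)N.\tag{7}$$

Blow up each vertex $i$ of $R$ into an independent set of size $N_i$. The resulting multigraph has $n^*\ge(1-2d)n$ vertices, and its minimum degree is at least
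$$2n^*-\Delta N\ge2(1-1/r+\varepsilon)n^*.$$
Apply the tiling theorem. Each tile projects to a nice $r$-set $X$ of $R$. For each $X$ that occurs, form a *covering piece* by repeating a round of $X$ once for every tile over $X$.

### Linking the pieces

There are at most $2t^r$ pieces. By Lemma 5, any two pieces in the same component of $\Gamma(R)$ can be joined by a chain whose length is bounded in terms of $t$.

If $\Gamma(R)$ is connected, join all pieces into a cyclic chain. Order the pieces and number the positions so that the absorbing pieces come first.

Otherwise, let $(\mathcal U,\mathcal W)$ be the split from Lemma 6, and let $U,W\subseteq V(G)$ be the corresponding unions of the sets $V_i$. Both have size at least $D-\eta n$. Each vertex of either has at most $6dn$ heavy neighbours in the other. So Lemma 7 gives a bridge $B_1$ and a disjoint weak bridge $B_2$ in $G$. Forbid their vertices.

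Consider the $2k$ vertices at the $U^*$-ends of these two bridges. By (5), for all but at most $8k\gamma n/N$ indices $i\in\mathcal U$, they have at least $N/2$ common heavy neighbours in $V_i$. Choose a heavy $r$-clique $X_U$ of $R$ among these good indices. Choose $X_W$ symmetrically.

Join the pieces in $\Gamma_{\mathcal U}$ into a chain $P_U$ that begins and ends with an additional round of $X_U$, placing the absorbing pieces after the covering pieces. Define $P_W$ similarly, but with the absorbing pieces before the covering pieces. Consider the cyclic order
$$P_U,\quad B_1,\quad P_W,\quad B_2\text{ reversed}.$$
Number the positions of $P_U$ and $P_W$ in this order, starting at the first absorbing piece of $P_U$. Give the first and last $k$ positions of each chain the corresponding common heavy neighbourhoods as targets.

In both cases we have a map $\phi:[L]\to[t]$ in which all absorbing pieces precede all covering pieces. The links have bounded total length. Hence $\phi$ takes each value at most $(1-\varepsilon^{1/3})N$ times, and our five-round intervals are windows in the sense of Section 5, with $b=k+4$.

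### Embedding and absorption

Let $T$ join two positions of the same chain if they form a cell or lie in close cells. Its edges have cyclic length at most $b$. Let $E_{ij}$ be the graph of heavy pairs of $G'$ between $V_{\phi(i)}$ and $V_{\phi(j)}$ if $\phi(i)\phi(j)$ is heavy, and the graph of light pairs otherwise.

For each $v\in V(G)$, make a request on every window whose set $X$ has $X+v$ nice. Impose no restriction on the first two rounds. In the last three rounds, request a heavy neighbour of $v$ in $V_i$ when $vi$ is heavy, and a neighbour of $v$ when $vi$ is light.

Apply Lemma 8, and add the two bridges if they are present. We obtain a cyclic weak chain of distinct vertices of $G$ that misses at most $3\varepsilon^{1/3}n$ vertices. Every vertex has at least $pcdn/100$ of its requests met. Since $\varepsilon\ll d,1/k$, we can assign distinct windows to the missing vertices so that each one's request on its window is met.

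Insert each missing vertex $v$ into the fourth round of its window, as follows. Let $X$ be the nice set of that window.

- If $v$ is heavy to all of $X$, insert it as a singleton at the end of the round. All cells close to it lie in the last three rounds, so their entries are heavy to $v$.
- Otherwise $v$ is light to exactly one $i\in X$, and $i$ has no light neighbour in $X$. Insert $v$ immediately after the entry $x\in V_i$, and make $\{x,v\}$ a cell. The cells close to it are those previously close to $x$. They lie in the last three rounds and avoid $V_i$, so their entries are heavy to both $x$ and $v$.

These insertions split no cell and decrease no distance. The result is a spanning cyclic weak chain, and Lemma 4 proves Theorem 1. ∎

## 7. Proof of Theorem 2

A *$k$-walk* in a digraph is a sequence with $x_i\to x_j$ whenever $0<j-i\le k$. Closed $k$-walks are defined cyclically. The *occurrence vector* of a closed $k$-walk records how often each vertex appears in it.

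**Lemma 9.** *Let $R$ be a digraph on $[t]$ in which every in- and out-neighbourhood misses fewer than $s$ vertices. Let $P_1$ be a probability distribution on $[t]$ with all point masses at most $1/(m_ks)$. Then:*

*(a) any $k$-walk with $k$ entries can be continued to a $k$-walk ending with any other such walk;*

*(b) $P_1$ is a nonnegative combination of the occurrence vectors of at most $t^{k+1}$ closed $k$-walks, each of length at most $t^k$.*

*Proof.* We first establish two facts about distributions $\alpha,\beta$ on $[t]$. Call a coupling of them *connected* if its support is a connected bipartite graph between $\operatorname{supp}\alpha$ and $\operatorname{supp}\beta$.

**(i)** *Let $m\ge2$ and $m^+=m+1+1/(4m)$. If all point masses of $\alpha$ and $\beta$ are at most $1/(m^+s)$, then they have a connected coupling supported on arcs whose conditional point masses, in both directions, are at most $1/(ms)$.*

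Put $\lambda=m^+/m<2$, and give each arc $uv$ capacity $\lambda\alpha(u)\beta(v)$. By max-flow min-cut, a coupling within these capacities exists if, for all $A,B\subseteq[t]$, the arcs from $A$ to $B$ have total capacity at least $\alpha(A)+\beta(B)-1$.

Let $x\le y$ be the numbers $\alpha(A),\beta(B)$ in increasing order. The degree condition shows that this capacity is at least $\lambda x(y-1/m^+)$. So it suffices to prove
$$x(m^+y-1)\ge m(x+y-1)\qquad(0\le x\le y\le1).$$
This inequality is linear in $x$ and holds at $x=0$. At $x=y$ it reads $m^+y^2-(2m+1)y+m\ge0$, which holds because $4mm^+=(2m+1)^2$.

The capacities give the bound on conditional masses. They also show that the partners of each $u\in\operatorname{supp}\alpha$ have $\beta$-measure at least $1/\lambda>1/2$. Any two such vertices therefore share a partner, so the coupling is connected.

**(ii)** *If all point masses of $\alpha$ and $\beta$ are at most $1/(2s)$, then they have a connected coupling supported on arcs.*

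The complement of every neighbourhood has measure less than $1/2$. First put mass $\theta\alpha(u)\beta(v)$ on every arc $uv$. For small $\theta>0$, these complements still carry less than half of each remaining marginal. Hall's theorem therefore couples the remaining marginals along arcs. The resulting coupling uses every arc between the two supports, so it is connected.

We now construct distributions $P_j$ on $k$-walks with $j$ entries, for $j\le k+1$. Let $P_0$ be concentrated on the empty sequence. We maintain two properties:

- deleting either the first or the last entry of $P_j$ gives $P_{j-1}$;
- for $j\le k$, the conditional point masses of the first or last entry, given all the others, are at most $1/(m_{k+1-j}s)$.

Both hold for $P_1$. Given $P_j$, consider each $\mathbf z\in\operatorname{supp}P_{j-1}$, and put
$$\alpha(u)=\frac{P_j(u\mathbf z)}{P_{j-1}(\mathbf z)},\qquad \beta(v)=\frac{P_j(\mathbf zv)}{P_{j-1}(\mathbf z)}.$$
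Take a coupling $f_{\mathbf z}$ from (i) with $m=m_{k-j}$ if $j<k$, and from (ii) if $j=k$. Then
$$P_{j+1}(u\mathbf zv)=P_{j-1}(\mathbf z)f_{\mathbf z}(u,v)$$
has the required properties.

Let $\Lambda_j$ be the directed multigraph on $\operatorname{supp}P_j$ in which each member of $\operatorname{supp}P_{j+1}$ is an arc from its first $j$ entries to its last $j$ entries.

Each $\Lambda_j$ is weakly connected, by induction from the one-vertex graph $\Lambda_0$. Indeed, the vertices of $\Lambda_j$ are the arcs of $\Lambda_{j-1}$. The arcs incident with a given $\mathbf z$ lie in one weak component of $\Lambda_j$, because $f_{\mathbf z}$ is connected.

Since $P_{k+1}$ is a positive circulation on $\Lambda_k$, the graph $\Lambda_k$ is strongly connected. Decomposing this circulation into directed cycles proves (b).

For (a), start with a $k$-walk $x_1\cdots x_k$. Choose $y_1,\dots,y_k$ in turn so that $y_1\cdots y_j\in\operatorname{supp}P_j$ and $x_j,\dots,x_k\to y_j$. This is possible because the excluded vertices have conditional probability at most $(k+1-j)/m_{k+1-j}<1$. Thus every such walk leads into $\Lambda_k$. Symmetrically, every such walk can be reached from $\Lambda_k$. Strong connectivity proves (a). ∎

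*Proof of Theorem 2.* We may assume $1/n\ll\varepsilon\ll d\ll\eta\ll1/k$. Apply the degree form of the Alon–Shapira diregularity lemma [1], as stated in [4, Lemma 4.1]. It gives a set $V_0$ of size at most $\varepsilon n$, a partition of the other vertices into boundedly many $N$-sets $V_1,\dots,V_t$, and a spanning subdigraph $G'$. Every in- and outdegree drops by at most $(d+\varepsilon)n$, and the sets $V_1,\dots,V_t$ are independent in $G'$. The arcs of $G'$ from $V_i$ to $V_j$ form an $\varepsilon$-regular graph of density $0$ or at least $d$.

Define $R$ on $[t]$ by putting $i\to j$ when this density is positive. For $v\in V(G)$, write $v\to i$ if $v$ has at least $dN$ out-neighbours in $V_i$, and define $i\to v$ similarly.

Put $s=(1/m_k-\eta/3)t$. Every in- or out-neighbourhood in $[t]$, whether of a vertex of $R$ or of $G$, misses fewer than $s$ vertices. Any $k+1$ of these neighbourhoods therefore have at least $ct$ common vertices, where $c=1-(k+1)/m_k>0$.

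Generate a $k$-walk of length $\lfloor cdNt/10\rfloor$ in $R$ by choosing each entry uniformly among the common out-neighbours of the preceding (at most) $k$ entries. Divide it into windows of length $3k$. A window *suits* $v$ if its middle $k$ entries send arcs to $v$ and its last $k$ entries receive arcs from $v$.

Given the past, an entry equals a specified $i$ with probability at most $1/(ct)$, and a window suits a specified $v$ with probability at least $c^{2k}$. By Chernoff's inequality, we can fix a walk that uses each $i$ a number $a_i\le dN/5$ of times, and in which at least $c'n$ windows suit each $v$. Here $c'=c'(k,d)>0$.

Define $N_i$ by (7), and put $P_1(i)=N_i/n^*$, where $n^*=\sum_iN_i$. Then
$$P_1(i)\le\frac1{(1-d)t}\le\frac1{m_ks}.$$
Take the closed walks from Lemma 9(b), and traverse a walk with coefficient $\lambda$ exactly $\lfloor\lambda n^*\rfloor$ times. Use Lemma 9(a) to join these walks and the initial walk into one closed $k$-walk, with the initial walk first. Each $i$ occurs $a_i+N_i+O_t(1)$ times.

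Apply Lemma 8 with $b=k$, no targets, and the regular graphs of forward arcs. On each window suiting $v$, request in-neighbours of $v$ in the middle $k$ positions and out-neighbours of $v$ in the last $k$ positions.

We obtain the $k$th power of a directed cycle missing at most $3\varepsilon^{1/3}n$ vertices, with at least $pc'n/2$ requests met for every vertex. Assign distinct such windows to the missing vertices. Insert each vertex between the middle and last thirds of its window. This gives the $k$th power of a Hamilton cycle. ∎
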